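\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title{Phase Retrieval from Two Observables and Wright's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Wright's conjecture: there is a unitary operator $U$ on $L^2(\R)$ such that $|f|$, $|\hat f|$ and $|Uf|$ determine every $f$ up to a constant phase. We first show that $|f|$ and $|Uf|$ already suffice, for an explicit $U$ arbitrarily close to the identity. The same two observables determine every mixed state. If the observables are required to be orthonormal bases, the minimal number is three. We then use a null space property to show that recovery from two observables is never uniformly stable, and we construct eight observables for which it is Lipschitz stable.
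\end{abstract}

\maketitle

\section{Introduction}

A quantum particle on the line is described by a function $f\in L^2(\R)$, and measuring its position or its momentum gives access to $|f|$ or $|\hat f|$. In 1933 Pauli \cite{Pauli} asked whether these two magnitudes determine $f$ up to a constant phase. They do not. Wright conjectured that one more observable, suitably chosen, removes all the ambiguity. The conjecture was recorded by Vogt \cite{Vogt} in 1978; see \cite{Corbett,Jaming,JR} for its history and \cite{GKR} for a survey of phase retrieval. It asks: {\em is there a unitary operator $U$ on $L^2(\R)$ such that $|f|$, $|\hat f|$ and $|Uf|$ determine every $f\in L^2(\R)$ up to a unimodular constant?}

Let us fix the terminology. Throughout, $\HH$ is a separable complex Hilbert space, with inner product linear in the first variable, and $ff^*$ is the operator $h\mapsto\inner{h,f}f$. By an {\em observable} we mean a unitary map $U:\HH\to L^2(\Omega)$, where $\Omega$ is a $\sigma$-finite measure space. The spectral representation of a self-adjoint operator with simple spectrum is such a map. On $L^2(\R)$, position is the identity $I$ and momentum is the Fourier transform. Orthonormal bases correspond to counting measures. We call a family $\{U_1,\dots,U_m\}$ of observables {\em phase retrievable} if
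$$
 |U_jf|=|U_jg|\ \text{ a.e.},\qquad j=1,\dots,m,
$$
implies that $f=cg$ with $|c|=1$.

A stronger property concerns mixed states. Let $\rho=\sum_k\lambda_ke_ke_k^*$ be a self-adjoint trace class operator, with $e_k$ orthonormal, and put $p_U(\rho):=\sum_k\lambda_k|Ue_k|^2$. We identify a bounded function with the operator of multiplication by it. Then $p_U(\rho)\in L^1(\Omega)$ is characterized by
\begin{equation}\label{eq:dual}
 \int_\Omega a\,p_U(\rho)=\tr(\rho\,U^*aU),\qquad a\in L^\infty(\Omega).
\end{equation}
Thus $p_U$ is linear, $p_U(ff^*)=|Uf|^2$, and $\|p_U(\rho)\|_{L^1}$ is at most the trace norm $\|\rho\|_1$. The family is {\em informationally complete} \cite{Prug,BL} if $p_{U_j}(\rho)=0$ for all $j$ implies $\rho=0$. Taking $\rho=ff^*-gg^*$, we see that an informationally complete family is phase retrievable.

In finite dimensions the analogue of Wright's conjecture is false \cite{MP,HMW}. Four orthonormal bases of $\C^d$ can be phase retrievable \cite{MV,Jaming}, but three cannot when $d=3$ or $d\ge5$ \cite{CHST1}. Nor can three when $d=4$, because Huang and Kim \cite{HK} recently showed that phase retrieval in $\C^4$ needs eleven vectors, while three bases supply at most ten independent intensities. Informational completeness in $\C^d$ needs at least $d+1$ bases, by counting dimensions.

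Less is known on $L^2(\R)$. Jaming \cite{Jaming} proved uniqueness from fractional Fourier transforms for several special classes of functions. Carmeli, Heinosaari, Schultz and Toigo \cite{CHST2} showed that no three fractional Fourier transforms are phase retrievable. The closest positive result that we know is due to Jaming and Rathmair \cite{JR}. They found three bounded masks $m_j$ such that the functions $|\widehat{m_jf}|$ determine every $f$ up to phase. Their operators are not unitary, so the conjecture was left open.

In Section 2 we prove the conjecture in a stronger form. We construct a unitary $U$ such that the pair $\{I,U\}$ is informationally complete. So the momentum distribution is not needed, and mixed states are determined too. One observable is never enough. We also construct three informationally complete orthonormal bases in infinite dimensions. In Section 3 we give a null space property that every phase retrievable pair must have. It shows that two orthonormal bases never suffice, and its approximate version shows that no pair of observables is uniformly stable. In Section 4 we obtain Lipschitz stability on the whole space with eight observables.

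The negative results use the decomposition on which Wang and Xu \cite{WX} built their null space property for phase retrieval, and which also underlies the complement property of Balan, Casazza and Edidin \cite{BCE}. Divide the measurements into two groups $S$ and $S^c$. If $u$ is annihilated by one group and $v$ by the other, then $v+u$ and $v-u$ have the same magnitudes. What is lost is the cross term between $u$ and $v$. The construction of $U$ can be described in the same terms. For a single observable the two null spaces are orthogonal complements, so every vector decomposes in this way for every $S$. A small rotation of one null space towards the other converts any prescribed cross term into a change of the mass on $S$. In infinite dimensions one unitary operator can do this for infinitely many sets $S$, with the later sets unaffected by the earlier rotations. The use of a small coupling to read off an expectation value is borrowed from weak measurement in physics \cite{AAV,Lundeen}. Here the pointers are binary digits of the position itself, so no auxiliary system is added.

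\section{Minimal Number of Observables for Phase Retrieval}

For an observable $U:\HH\to L^2(\Omega)$ and a measurable set $S\subset\Omega$ we write, following \cite{WX},
$$
 \NN(U_S):=\{f\in\HH:\ Uf=0\text{ a.e. on }S\}.
$$
Two elementary facts will be used. First, if $V_1,V_2,\dots$ are unitary and $\sum_n\|V_n-I\|<\infty$, then $V_1V_2\cdots V_n$ converges in norm to a unitary $W$, and
\begin{equation}\label{eq:prod}
 \|W-I\|\le\sum_n\|V_n-I\|,\qquad \|W^*YW-Y\|\le2\|Y\|\,\|W-I\|
\end{equation}
for every bounded $Y$. Second, if a bounded sequence of operators $B_n$ converges weakly to $B$, then $\tr(\rho B_n)\to\tr(\rho B)$ for every self-adjoint trace class $\rho$. This is dominated convergence in the sum $\sum_k\lambda_k\inner{B_ne_k,e_k}$.

We begin with observables on $L^2(\R)$.

\begin{theo}\label{th:two}
No single observable on $L^2(\R)$ is phase retrievable. For every $0<\varepsilon\le1$ there is a unitary operator $U$ on $L^2(\R)$ with $\|U-I\|<\varepsilon$ such that $\{I,U\}$ is informationally complete. Furthermore, the unitaries $U$ for which $\{I,U\}$ is informationally complete are dense in the unitary group for the strong operator topology.
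\end{theo}

\begin{proof}
We first treat a single observable $U$. Choose $S$ such that $S$ and $S^c$ have positive measure, and take nonzero $u\in\NN(U_S)$ and $v\in\NN(U_{S^c})$. Then $v+u$ and $v-u$ are linearly independent, and $|U(v+u)|=|U(v-u)|$.

We next show how to recover one cross term from one splitting. Let $S\subset\R$ be measurable and set $R:=\one_S-\one_{S^c}$. Suppose that $B$ is self-adjoint, $\|B\|\le1$ and $BR=-RB$. The last condition says that $B$ maps each of $\NN(I_S)$ and $\NN(I_{S^c})$ into the other. Hence $\inner{Bf,f}=2\re\inner{Bu,v}$, where $f=v+u$ is the decomposition along these spaces. The operator $K:=RB$ satisfies
$$
 K^*=-K,\qquad KR=-RK,\qquad RK=B,\qquad \|K\|\le1 .
$$
For $\theta>0$ the operator $V:=e^{\theta K/2}$ is therefore unitary, with $\|V-I\|\le\theta/2$ and $V^*RV=Re^{\theta K}$. Since $|e^{is}-1-is|\le s^2/2$ for real $s$, the spectral theorem gives
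\begin{equation}\label{eq:one}
 \|V^*RV-R-\theta B\|\le\theta^2/2 .
\end{equation}

We now choose a sequence of splittings. For $n\ge1$ let $R_n$ be multiplication by the Rademacher function
$$
 r_n(x):=(-1)^{\lfloor2^nx\rfloor}.
$$
Write $(T_tf)(x):=f(x+t)$ and $(M_\xi f)(x):=e^{2\pi i\xi x}f(x)$, and let $\D$ be the set of dyadic rationals. Fix a sequence of triples
$$
 (c_n,\xi_n,t_n)\in\{1,i\}\times\D\times\D,\qquad 2^{n-1}t_n\in\Z,
$$
in which every element of $\{1,i\}\times\D\times\D$ occurs infinitely often. To obtain one, list each triple infinitely often, and insert copies of $(1,0,0)$ whenever the next triple does not yet meet the integrality condition. Put
$$
 A_n:=c_nM_{\xi_n}T_{t_n+2^{-n}},\qquad B_n:=\tfrac12(A_n+A_n^*).
$$
Then $B_n$ is self-adjoint and $\|B_n\|\le1$. The number $t_n+2^{-n}$ is an odd multiple of $2^{-n}$, and it is an even multiple of $2^{-\ell}$ for each $\ell>n$. Translation by it changes the sign of $r_n$ and preserves $r_\ell$. Consequently
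\begin{equation}\label{eq:comm}
 B_nR_n=-R_nB_n,\qquad B_nR_\ell=R_\ell B_n\quad\text{for }\ell>n .
\end{equation}
Define
\begin{equation}\label{eq:U}
 \theta_n:=\varepsilon2^{-n^2},\qquad V_n:=\exp\bigl(\tfrac12\theta_nR_nB_n\bigr),\qquad U:=V_1V_2V_3\cdots .
\end{equation}
By \eqref{eq:prod}, $U$ is unitary and $\|U-I\|\le\frac12\sum_n\theta_n<\varepsilon$.

Set $W_n:=V_{n+1}V_{n+2}\cdots$. The operators $R_\ell$ commute with one another, so \eqref{eq:comm} shows that $V_1,\dots,V_{n-1}$ commute with $R_n$. These factors cancel exactly, and
$$
 U^*R_nU=W_n^*\,(V_n^*R_nV_n)\,W_n .
$$
It follows from \eqref{eq:prod} and \eqref{eq:one} that
$$
 \|U^*R_nU-R_n-\theta_nB_n\|\le\frac{\theta_n^2}2+\sum_{\ell>n}\theta_\ell\le\bigl(2^{-n^2-1}+4^{-n}\bigr)\theta_n .
$$
Hence
\begin{equation}\label{eq:key}
 \bigl\|\theta_n^{-1}(U^*R_nU-R_n)-B_n\bigr\|\le2^{-n}.
\end{equation}

Let $\rho$ be self-adjoint and of trace class. By \eqref{eq:dual} and \eqref{eq:key},
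$$
 \Bigl|\frac1{\theta_n}\int_\R r_n\,\bigl(p_U(\rho)-p_I(\rho)\bigr)\,dx-\tr(\rho B_n)\Bigr|\le2^{-n}\|\rho\|_1 ,
$$
and $\tr(\rho B_n)=\re\tr(\rho A_n)$. Fix a triple $(c,\xi,t)$ and let $n\to\infty$ through the indices at which it occurs. Translation is strongly continuous on $L^2(\R)$, so $A_n\to cM_\xi T_t$ strongly. Along these indices we obtain the reconstruction formula
\begin{equation}\label{eq:rec}
 \re\bigl(c\,\tr(\rho M_\xi T_t)\bigr)=\lim_n\frac1{\theta_n}\int_\R r_n\,\bigl(p_U(\rho)-p_I(\rho)\bigr)\,dx .
\end{equation}

Assume now that $p_I(\rho)=p_U(\rho)=0$. Using $c=1$ and $c=i$ in \eqref{eq:rec}, we get $\tr(\rho M_\xi T_t)=0$ for all $(\xi,t)\in\D^2$. By strong continuity this holds on all of $\R^2$. The operator $\rho$ has the integral kernel $\kappa(y,x)=\sum_k\lambda_ke_k(y)\overline{e_k(x)}$. For each $t$ the series for $\kappa(x+t,x)$ converges absolutely in $L^1(dx)$, and
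$$
 \int_\R e^{2\pi i\xi x}\kappa(x+t,x)\,dx=\tr(\rho M_\xi T_t)=0,\qquad\xi\in\R .
$$
So for each $t$ we have $\kappa(x+t,x)=0$ for almost every $x$. Fubini's theorem gives $\kappa=0$ a.e., that is, $\rho=0$. Thus $\{I,U\}$ is informationally complete.

We finally prove the density. Let $Z$ be unitary, let $f_1,\dots,f_k$ be orthonormal, and let $0<\varepsilon\le1$. Let $\mathcal E_N$ be the space of functions that vanish outside $[-N,N)$ and are constant on each dyadic interval of length $2^{-N}$. These spaces increase and have dense union. For large $N$, therefore, $\mathcal E_N$ contains orthonormal systems $(f_s')$ and $(g_s')$ with
$$
 \|f_s'-f_s\|<\varepsilon,\qquad\|g_s'-Zf_s\|<\varepsilon,\qquad s=1,\dots,k.
$$
Choose a unitary map of $\mathcal E_N$ that sends each $f_s'$ to $g_s'$. Let $(z_{j\ell})$, where $-N2^N\le j,\ell<N2^N$, be its matrix in the basis of indicator functions. Extend it to $L^2(\R)$ by
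$$
 (Z_0f)(x+j2^{-N}):=\sum_\ell z_{j\ell}\,f(x+\ell2^{-N}),\qquad0\le x<2^{-N},
$$
with $Z_0f:=f$ outside $[-N,N)$. Then $Z_0$ is unitary. It commutes with $R_n$ for $n>N$, because $r_n$ is then $2^{-N}$-periodic. Hence $Z_0U$ satisfies \eqref{eq:key} for all $n>N$, which is all that the proof of completeness used. Since $\|Z_0Uf_s-Zf_s\|<3\varepsilon$ for each $s$, the theorem follows.
\end{proof}

\begin{coro}[Wright's conjecture]
Let $U$ be the unitary operator \eqref{eq:U}. If $f,g\in L^2(\R)$ satisfy $|f|=|g|$ and $|Uf|=|Ug|$ a.e., then $f=cg$ for a unimodular constant $c$. In particular, $|f|$, $|\hat f|$ and $|Uf|$ determine $f$ up to a constant phase.
\end{coro}

\begin{proof}
Theorem \ref{th:two}, applied to $\rho=ff^*-gg^*$, gives $ff^*=gg^*$.
\end{proof}

We turn to orthonormal bases. The proof above used the fact that small translations tend strongly to the identity, which has no counterpart on a discrete set. Instead we rotate by both $\theta$ and $-\theta$. The first order terms then cancel, and the second order term carries the information.

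\begin{theo}\label{th:bases}
Suppose that $\HH$ is infinite-dimensional. No two orthonormal bases of $\HH$ are phase retrievable. There exist three orthonormal bases of $\HH$ that are informationally complete.
\end{theo}

\begin{proof}
The first assertion is a special case of Theorem \ref{th:null}(B) below. For the second, take $\HH=\ell^2(\N_0)$, where $\N_0=\{0,1,2,\dots\}$. Let $\Gamma$ be a countable dense subset of the unit sphere consisting of finitely supported vectors. Choose unit vectors $\gamma_n$, $n\ge1$, supported in $\{0,\dots,2^{n-1}-1\}$, so that every member of $\Gamma$ occurs infinitely often.

For a given $n$, write each index uniquely as $k=k_1+2^{n-1}b+2^nk_2$ with $0\le k_1<2^{n-1}$, $b\in\{0,1\}$ and $k_2\in\N_0$. This identifies $\HH$ with $\C^{2^{n-1}}\otimes\C^2\otimes\ell^2(\N_0)$. In these coordinates set
\begin{gather*}
 E_n:=I\otimes\begin{pmatrix}0&0\\0&1\end{pmatrix}\otimes I,\qquad
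 K_n:=\gamma_n\gamma_n^*\otimes\begin{pmatrix}0&-1\\1&0\end{pmatrix}\otimes I,\\
 G_n:=\gamma_n\gamma_n^*\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix}\otimes I .
\end{gather*}
Thus $E_n$ is multiplication by the $n$th binary digit, counted from the lowest. The operator $K_n$ acts only on the first $n$ digits, so it commutes with $E_\ell$ for $\ell>n$. Define
$$
 \theta_n:=2^{-3^n},\qquad V_n:=e^{\theta_nK_n},\qquad U_\pm:=V_1^{\pm1}V_2^{\pm1}V_3^{\pm1}\cdots .
$$
Each $V_n$ is unitary with $\|V_n^{\pm1}-I\|\le\theta_n$, so $U_+$ and $U_-$ are unitary. The observables $I,U_+,U_-$ correspond to three orthonormal bases.

On $\gamma_n^\perp\otimes\C^2\otimes\ell^2(\N_0)$ the operator $V_n$ is the identity. On $\gamma_n\otimes\C^2\otimes\ell^2(\N_0)$ it rotates the middle factor by $\theta_n$, and there $V_n^{\mp1}E_nV_n^{\pm1}$ acts on that factor by
$$
 \begin{pmatrix}\sin^2\theta_n&\pm\sin\theta_n\cos\theta_n\\ \pm\sin\theta_n\cos\theta_n&\cos^2\theta_n\end{pmatrix}.
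$$
Adding the two signs gives
$$
 V_n^{-1}E_nV_n+V_nE_nV_n^{-1}-2E_n=2\sin^2\theta_n\;G_n .
$$
The first $n-1$ factors of $U_\pm$ commute with $E_n$. Hence \eqref{eq:prod} yields
$$
 \|U_\pm^*E_nU_\pm-V_n^{\mp1}E_nV_n^{\pm1}\|\le2\sum_{\ell>n}\theta_\ell\le4\theta_n^3,
$$
and therefore
\begin{equation}\label{eq:second}
 \Bigl\|\frac{U_+^*E_nU_++U_-^*E_nU_--2E_n}{2\sin^2\theta_n}-G_n\Bigr\|\le\frac{4\theta_n^3}{\sin^2\theta_n}\longrightarrow0 .
\end{equation}

Suppose that $p_I(\rho)=p_{U_+}(\rho)=p_{U_-}(\rho)=0$. Then $\tr(\rho G_n)\to0$ by \eqref{eq:dual} and \eqref{eq:second}. Fix $\gamma\in\Gamma$ and let $n\to\infty$ through the indices with $\gamma_n=\gamma$. A finitely supported $h$ satisfies $G_nh=\inner{h,\gamma}\gamma$ once its support lies below $2^{n-1}$. As $\|G_n\|=1$, it follows that $G_n\to\gamma\gamma^*$ strongly. Thus $\inner{\rho\gamma,\gamma}=0$ for all $\gamma\in\Gamma$, and so $\rho=0$.
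\end{proof}

\medskip
\noindent
{\bf Remark.}~~Lebesgue measure on $\R^d$ is isomorphic to Lebesgue measure on $\R$. Hence Theorem \ref{th:two}, and with it Wright's conjecture, holds on $L^2(\R^d)$ for every $d$. By the density statement, the Fourier transform is a strong limit of unitaries for which Pauli's question has a positive answer. We do not know whether position and momentum can be completed to a phase retrievable family by an orthonormal basis.

\section{Null Space Property for Two Observables}

Both observables in Theorem \ref{th:two} have continuous spectrum, and formula \eqref{eq:rec} divides by small numbers. In this section we show that a pair of observables can avoid neither continuous spectrum nor instability. Throughout, $\dim\HH\ge2$, and $U:\HH\to L^2(\Omega)$ and $W:\HH\to L^2(\Omega')$ are observables.

\subsection{Null space property}
For all $u,v\in\HH$ we have
\begin{equation}\label{eq:polar}
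 |U(v+iu)|^2-|U(v-iu)|^2=4\im\bigl(Uv\,\overline{Uu}\bigr),
\end{equation}
and likewise for $W$. The right side vanishes if $u$ and $v$ lie in the null spaces of complementary sets, as in \cite{WX}. It also vanishes if $Uu$ is a real function times $Uv$. We use the first possibility for one observable and the second for the other.

\begin{defi}
The pair $(U,W)$ has the {\em null space property} if, for every measurable $S\subset\Omega$ and every real $a\in L^\infty(\Omega')$,
$$
 v\in\NN(U_{S^c})\ \text{ and }\ W^*aWv\in\NN(U_S)\qquad\text{imply}\qquad W^*aWv=0 .
$$
\end{defi}

\begin{prop}\label{pr:nsp}
If $\{U,W\}$ is phase retrievable, then $(U,W)$ has the null space property.
\end{prop}

\begin{proof}
Suppose that $v\in\NN(U_{S^c})$ and that $u:=W^*aWv$ is a nonzero element of $\NN(U_S)$. Then $u$ and $v$ are nonzero and orthogonal, so $v+iu$ and $v-iu$ are linearly independent. We have $Uv\,\overline{Uu}=0$, and $Wv\,\overline{Wu}=a|Wv|^2$ is real. By \eqref{eq:polar}, neither observable separates $v+iu$ from $v-iu$.
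\end{proof}

\subsection{Exact and approximate failure of the null space property}
The property can be tested by compressing one projection to the range of another, as in Halmos's analysis of two subspaces \cite{Halmos}. An eigenvalue of the compression in $(0,1)$ violates it, and any spectral value in $(0,1)$ violates it approximately.

\begin{theo}\label{th:null}
For any two observables $U$ and $W$ the following hold.
\begin{itemize}
\item[\rm(A)] For every $\delta>0$ there are orthonormal $f,g\in\HH$ such that
$$
 |Wf|=|Wg|\ \text{ a.e.}\qquad\text{and}\qquad\bigl\||Uf|-|Ug|\bigr\|_{L^2}<\delta .
$$
\item[\rm(B)] If $\Omega$ or $\Omega'$ has an atom, then $\{U,W\}$ is not phase retrievable.
\end{itemize}
\end{theo}

\begin{proof}
Choose $S\subset\Omega$ so that the projection $P:=U^*\one_SU$ is neither $0$ nor $I$. Its range is $\NN(U_{S^c})$ and its kernel is $\NN(U_S)$. For (B) we may assume by symmetry that $\Omega$ has an atom. We take $S$ to be that atom, so that $P$ has rank one.

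Suppose first that $P$ commutes with $W^*\one_EW$ for every measurable $E\subset\Omega'$. Take unit vectors $v$ in the range of $P$ and $u$ in its kernel. Then
$$
 \int_EWv\,\overline{Wu}=\inner{W^*\one_EWv,u}=0
$$
for all $E$, so $Wv\,\overline{Wu}=0$ a.e. Also $Uv\,\overline{Uu}=0$. By \eqref{eq:polar}, the orthonormal vectors $(v\pm iu)/\sqrt2$ have equal magnitudes under both observables. This gives (A) and (B).

Suppose next that $P$ does not commute with some $Q:=W^*\one_EW$. Then $(I-P)QP\neq0$. Let $C$ be the restriction of $PQP$ to the range of $P$. We have $0\le C\le I$, and on that range
$$
 C-C^2=\bigl((I-P)QP\bigr)^*\bigl((I-P)QP\bigr)\ne0 .
$$
Hence the spectrum of $C$ contains a point $\lambda\in(0,1)$. Choose unit vectors $v_n=Pv_n$ with $(C-\lambda)v_n\to0$, and set
$$
 \lambda_n:=\inner{Qv_n,v_n},\qquad w_n:=(Q-\lambda_n)v_n .
$$
Then $\lambda_n\to\lambda$, and
$$
 w_n\perp v_n,\qquad\|w_n\|^2=\lambda_n(1-\lambda_n),\qquad Pw_n=(C-\lambda_n)v_n\to0 .
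$$
If $P$ has rank one, then $Cv_n=\lambda v_n$ and $\lambda_n=\lambda$. In that case $w_n$ is a nonzero element of $\NN(U_S)$, and Proposition \ref{pr:nsp} with $a=\one_E-\lambda$ gives (B).

For (A), take $n$ large and put
$$
 u_n:=\frac{w_n}{\|w_n\|},\qquad f_n:=\frac{v_n+iu_n}{\sqrt2},\qquad g_n:=\frac{v_n-iu_n}{\sqrt2}.
$$
The vectors $f_n,g_n$ are orthonormal. Since $Wu_n$ is a real function times $Wv_n$, we have $|Wf_n|=|Wg_n|$. Since $Uv_n$ vanishes on $S^c$, we have $|Uf_n|=|Ug_n|$ there. Therefore
$$
 \bigl\||Uf_n|-|Ug_n|\bigr\|_{L^2}\le\|P(f_n-g_n)\|=\frac{\sqrt2\,\|Pw_n\|}{\|w_n\|}\longrightarrow0 .
$$
This proves (A).
\end{proof}

\medskip
\noindent
{\bf Remark.}~~The proof also explains the negative answer to Pauli's question. Let $W=I$, let $U$ be the Fourier transform, and let $S$ and $E$ be bounded intervals. Then $P$ and $Q$ do not commute and $C$ is compact. So $\lambda$ is an eigenvalue, and the null space property fails exactly.

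\section{Stable Phase Retrieval from Finitely Many Observables}

Theorem \ref{th:null} rules out uniform stability for two observables. For finitely many orthonormal bases of an infinite-dimensional space it is ruled out by the work of Cahill, Casazza and Daubechies \cite{CCD}. On the other hand, phase retrieval can be stable on proper infinite-dimensional subspaces of $L^2$, such as spans of independent random variables \cite{CDFF,CPT,ADRT}. An observable must map onto all of $L^2$, so these examples do not apply directly. We map a large part of $\HH$ onto such a subspace, and we remove the interference with the remaining part by measuring both $v+u$ and $v-u$.

\begin{theo}\label{th:stable}
Suppose that $\HH$ is infinite-dimensional. There are eight observables $U_1,\dots,U_8:\HH\to L^2[0,1]$ such that, for all $f,g\in\HH$,
\begin{equation}\label{eq:st1}
 \|ff^*-gg^*\|_1\le2\sum_{j=1}^8\bigl\||U_jf|^2-|U_jg|^2\bigr\|_{L^1}
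\end{equation}
and
\begin{equation}\label{eq:st2}
 \min_{|c|=1}\|f-cg\|\le2\sqrt2\,\sum_{j=1}^8\bigl\||U_jf|-|U_jg|\bigr\|_{L^2}.
\end{equation}
\end{theo}

\begin{proof}
Let $\GG\subset L^2[0,1]$ be the closed complex span of a sequence of independent standard complex Gaussian variables. Their complex conjugates are orthogonal to $\GG$, so both $\GG$ and $\GG^\perp$ are infinite-dimensional. We claim that
\begin{equation}\label{eq:gauss}
 \bigl\||\phi|^2-|\psi|^2\bigr\|_{L^1}\ge\tfrac12\|\phi\phi^*-\psi\psi^*\|_1,\qquad\phi,\psi\in\GG .
\end{equation}
The computation is the one used in \cite{CSV}. Write $\phi\phi^*-\psi\psi^*=\alpha e_1e_1^*-\beta e_2e_2^*$ with $\alpha,\beta\ge0$ and orthonormal $e_1,e_2\in\GG$. We may assume that $\alpha+\beta>0$. Then $|\phi|^2-|\psi|^2=\alpha|e_1|^2-\beta|e_2|^2$, where $|e_1|^2$ and $|e_2|^2$ are independent exponential variables of mean one. The left side of \eqref{eq:gauss} is therefore
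$$
 \int_0^\infty\!\!\int_0^\infty|\alpha s-\beta t|\,e^{-s-t}\,ds\,dt=\frac{\alpha^2+\beta^2}{\alpha+\beta}\ge\frac{\alpha+\beta}2,
$$
as claimed.

Let $P_1,\dots,P_4$ be mutually orthogonal projections of infinite rank on $\HH$ with sum $I$, and put $Q_j:=I-P_j$. For $j=1,\dots,4$ choose a unitary $U_j$ that maps the range of $Q_j$ onto $\GG$ and the range of $P_j$ onto $\GG^\perp$. Set $U_{j+4}:=U_j(Q_j-P_j)$. The parallelogram law gives
\begin{equation}\label{eq:para}
 |U_jf|^2+|U_{j+4}f|^2=2|U_jQ_jf|^2+2|U_jP_jf|^2 .
\end{equation}
Put $\rho:=ff^*-gg^*$ and
$$
 a:=\sum_{j=1}^4\|Q_j\rho Q_j\|_1,\qquad b:=\sum_{j=1}^4\|P_j\rho P_j\|_1 ,
$$
and let $\Delta$ be the sum on the right of \eqref{eq:st1}. Subtract \eqref{eq:para} for $g$ from \eqref{eq:para} for $f$. We bound the terms containing $Q_j$ from below by \eqref{eq:gauss}. The terms containing $P_j$ equal $2p_{U_j}(P_j\rho P_j)$, whose $L^1$ norm is at most $2\|P_j\rho P_j\|_1$. Summing over $j$, we obtain
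$$
 \Delta\ge a-2b .
$$
The trace norm of an operator is at least the sum of the trace norms of its diagonal blocks. Thus $\|Q_j\rho Q_j\|_1\ge\sum_{\ell\ne j}\|P_\ell\rho P_\ell\|_1$, which gives $a\ge3b$. Moreover,
$$
 \sum_{j=1}^4Q_j\rho Q_j=2\rho+\sum_{j=1}^4P_j\rho P_j ,
$$
so $2\|\rho\|_1\le a+b\le4a/3$. Hence $\Delta\ge a/3\ge\|\rho\|_1/2$, which is \eqref{eq:st1}.

To prove \eqref{eq:st2}, multiply $g$ by a unimodular constant so that $\inner{f,g}\ge0$. Computing the two eigenvalues of $\rho$, we find
$$
 \|\rho\|_1^2=\bigl(\|f\|^2+\|g\|^2\bigr)^2-4\inner{f,g}^2=\|f-g\|^2\,\|f+g\|^2 ,
$$
and $\|f+g\|\ge(\|f\|+\|g\|)/\sqrt2$. By the Cauchy--Schwarz inequality,
$$
 \bigl\||U_jf|^2-|U_jg|^2\bigr\|_{L^1}\le(\|f\|+\|g\|)\,\bigl\||U_jf|-|U_jg|\bigr\|_{L^2}.
$$
Inserting these estimates in \eqref{eq:st1} gives \eqref{eq:st2}.
\end{proof}

\medskip
\noindent
{\bf Remark.}~~By Theorems \ref{th:null} and \ref{th:stable}, the least number of observables that allows Lipschitz stable phase retrieval in infinite dimensions lies between three and eight. We have not determined its exact value.

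\end{document}
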